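\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title{Rigidity of non-recurrent rational maps by a single blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{One estimate in place of a lamination.}

Mostow's rigidity theorem is proved in two moves. A topological
equivalence is first shown to be quasi-conformal on the sphere at
infinity, and then to be conformal there. Lyubich and Minsky \cite{LM}
carried this scheme over to rational maps. They attached a hyperbolic
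3-lamination to each map, and found that its convex core is compact
exactly when the map is \emph{semi-hyperbolic}: it has no parabolic
periodic points, and no critical point $c$ in the Julia set is recurrent
(that is, $c\notin\omega(c)$). From this they deduced their rigidity
theorem \cite[Theorem 9.1]{LM}. Topologically conjugate semi-hyperbolic
maps are quasi-conformally conjugate. If the conjugacy is equivariantly
homotopic to a conformal one on the Fatou set, then the maps are
M\"obius conjugate or Latt\`es.

We give a short proof of this theorem (Theorem \ref{rigidity} below),
which uses only the textbook facts listed in the Appendix. It goes as
follows.

\smallskip\noindent\emph{Step 1: the Disk Lemma.}
Under a proper map of bounded degree, the pullback of a small enough
concentric disk lies in a round disk inside the domain. This is our only
distortion estimate, and each of the next three steps is an application
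of it.

\smallskip\noindent\emph{Step 2: pullbacks.}
One induction shows that the pullbacks of small disks stay small and have
bounded degree.

\smallskip\noindent\emph{Step 3: quasi-conformality.}
Every small disk centered on the Julia set is trapped between two
pullbacks. So a conjugacy has bounded dilatation there.

\smallskip\noindent\emph{Step 4: blow-up.}
At \emph{every} point of the Julia set, the rescaled iterates subconverge
on the \emph{whole} plane to a non-constant meromorphic function. If a
quasi-conformal conjugacy has a non-conformal derivative at that point,
and is conformal on the Fatou set, then this function is elliptic and
exhibits the map as a Latt\`es example.

\smallskip\noindent\emph{Step 5: the Fatou set.}
The conjugacy is smoothed near the attracting cycles, and the change dies
out at the Julia set.

\medskip
Proofs of rigidity without laminations are known. The closest to ours are
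those of Przytycki and Rohde \cite{PR} and Ha\"{\i}ssinsky \cite{Ha},
which treat wider classes of maps by means of criteria for
quasi-conformality of Heinonen--Koskela type \cite{HK}, and that of
Ha\"{\i}ssinsky and Pilgrim \cite{HP}, who show that conjugacies between
coarse expanding conformal systems are quasisymmetric. See also
\cite{SY,BHM}. To reach the present theorem along these routes one
combines Ma\~n\'e's theorem \cite{Ma}, a distortion theory for maps of
bounded degree, a theorem on quasi-conformality of conjugacies, and a
theorem excluding invariant line fields \cite[Theorem 3.17]{Mc},
\cite{MM}. None of these is quoted here. The Disk Lemma does the work of
the first three, with the classical metric definition of
quasi-conformality. One point of differentiability does the work of the
fourth, so that zero area of Julia sets, density points, ergodicity and
orbifolds never appear.

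The gain is one of economy, and the underlying ideas have a history.
Steps 1 and 2 adapt the proof of Ma\~n\'e's theorem by Shishikura and Tan
Lei \cite{ST} (see also \cite{CJY,RvS}), though we need no auxiliary
hyperbolic metric. Step 3 is a form of Sullivan's ``conformal elevator''.
Step 4 follows Tukia \cite{Tu} in blowing up a point of
differentiability, and Martin and Mayer \cite{MM} in recognizing a
Latt\`es map from an automorphic rescaling limit. Step 5 fills in a
procedure sketched in \cite[\S9]{LM}; compare \cite{MS}. We do not
reprove the results of \cite{LM} on the laminations themselves.

\medskip
The sections are arranged in this way.

{\bf\S\ref{pullbacks}.} The Disk Lemma and the control of pullbacks.

{\bf\S\ref{small}.} Quasi-conformality and blow-ups on the Julia set, and
a criterion for a map to be Latt\`es.

{\bf\S\ref{fatou}.} Equivariant homotopies on the Fatou set.

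{\bf\S\ref{rigidity section}.} Statement and proof of the rigidity theorem.

{\bf\S\ref{appendix}.} An appendix with the background facts (A1)--(A4).

\section{Pullbacks of disks.}\label{pullbacks}

Distances, diameters and disks $D(z,r)$ refer to the spherical metric
$|dz|/(1+|z|^2)$, so that $D(0,r)=\{|z|<\tan r\}$. For $0<r\le 1/2$ and
$0<\kappa\le1$ we have $r\le\tan r\le 2r$ and
$\tan\kappa r\le\kappa\tan r$.

\subsection{The estimate}

\begin{lemma}[Disk Lemma]\label{disk}
Let $U$ be a simply connected domain of diameter at most $1/2$, and let
$G:U\to D(b,s)$, $s\le1/2$, be a proper holomorphic map of degree at most
$N$, with $G(a)=b$. Put $\rho=\dist(a,\partial U)$ and $t=(80N)^{-N}$.
For $0<\kappa\le1$, let $U(\kappa)$ be the component of
$G^{-1}D(b,\kappa s)$ containing $a$. Then
\[
D(a,\kappa\rho/2)\subset U(\kappa)
\qquad\text{and}\qquad
U(t)\subset D(a,\rho/2).
\]
\end{lemma}

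\begin{proof}
Rotate so that $a=b=0$. By the Schwarz lemma on $D(0,\rho)$, we have
$|G|<(\kappa/2)\tan s\le\tan\kappa s$ on $D(0,\kappa\rho/2)$. This is the
first inclusion.

Let $\theta$ be a Riemann map from the unit disk to $U$ with
$\theta(0)=0$. Then $B=G\circ\theta/\tan s$ is a Blaschke product with at
most $N$ zeros, one of which is $0$. The open intervals of radius $1/(40N)$
about the moduli of the zeros cannot cover $[0,1/20]$. So some circle
$|w|=r$, with $0<r\le 1/20$, stays at distance at least $1/(40N)$ from
the zeros. On this circle $|B|\ge t$, while $|B|<t$ on $\theta^{-1}U(t)$.
Hence $\theta^{-1}U(t)\subset\{|w|<1/20\}$. There the Koebe theorems give
$|\theta(w)|\le 4\tan\rho\cdot|w|/(1-|w|)^2<\rho/2$.
\end{proof}

\subsection{Small pullbacks have bounded degree}

Let $f$ be a semi-hyperbolic map of degree $d\ge2$, with Julia set $J=J_f$
and Fatou set $F=F_f$. Let $A=A_f$ be the union of its attracting cycles,
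super-attracting ones included. A \emph{pullback of level $n$} of a disk
$D$ is a component of $f^{-n}D$. From now on $N=d^{2d-2}$, and $t$ is the
corresponding constant of the Disk Lemma.

By the hypothesis and (A2), no critical point outside $A$ is recurrent.
So we can fix $\eta$, with $0<\eta<\diam J$, such that:
\begin{itemize}
\item $\dist(f^kc,c)>\eta$ for all $k\ge1$ and all critical points
$c\notin A$;
\item a set of diameter at most $\eta$ contains at most one critical
value, and the components of its preimage have diameter at most $1/2$.
\end{itemize}

\begin{lemma}\label{degree}
Let $D$ be a disk of radius at most $1/4$ which misses $A$. Suppose that
its pullbacks of levels less than $n$ have diameter at most $\eta$. Then
for every pullback $U$ of level $n$, the map $f^n:U\to D$ satisfies the
hypotheses of the Disk Lemma.
\end{lemma}

\begin{proof}
The sets $U_j=f^jU$, $0\le j\le n$, miss $A$, and $\diam U\le1/2$. For
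$j\ge1$ the set $U_j$ contains at most one critical value. Going back
from $U_n=D$, we see that all the $U_j$ are simply connected. If a
critical point $c$ lay in $U_i$ and $U_j$ with $i<j$, then $U_j$ would
contain both $c$ and $f^{j-i}c$, contrary to the choice of $\eta$. So at
most $2d-2$ of the maps $f:U_j\to U_{j+1}$ are branched, and the others
are univalent.
\end{proof}

\subsection{Pullbacks are small}

\begin{lemma}\label{collapse}
Let $Y$ be a compact set missing $A$, and let $\eps>0$. There is $r>0$
such that no iterate of $f$ maps a disk of radius $\eps$ into a disk
$D(y,r)$ with $y\in Y$.
\end{lemma}

\begin{proof}
Otherwise some iterates $f^{n_k}$ converge on a fixed disk to a constant
in $Y$, and necessarily $n_k\to\infty$. This disk misses $J$ by (A1). By
(A2) the constant belongs to $A$, a contradiction.
\end{proof}

The following is the case of Ma\~n\'e's theorem that we need.

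\begin{proposition}\label{mane}
Let $X$ be a compact set missing $A$. There is $\delta\in(0,1/4]$ such
that the disks $D(x,\delta)$, $x\in X$, miss $A$, and their pullbacks
have diameter at most $\eta$. These diameters tend to $0$ uniformly as
the level tends to $\infty$. Moreover, every point of $F$ is attracted
to $A$.
\end{proposition}

\begin{proof}
Take $\ell\in(0,1/2]$ such that the closed $\ell$-neighborhood $Y$ of $X$
misses $A$, and put $v(y)=\ell-\dist(y,X)$. Let $r$ be given by Lemma
\ref{collapse} for $\eps=t\eta/(2N)$, and let $\tau=\min(r,1/2)$. For $y$
with $v(y)>0$, consider the disks
\[
D_y=D(y,\tau v(y)),\qquad D'_y=D(y,t\tau v(y)).
\]
Note that $D_y\subset Y$, and that $v>v(y)/2$ on $D_y$.

Let us show by induction on $n\ge0$ that the pullbacks of level $n$ of all
the $D_y$ have diameter at most $\eta$. Assume this for the lower levels,
so that Lemma \ref{degree} applies at level $n$.

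First let $V$ be a pullback of $D'_y$ of level $n$, and let $a\in V$ be a
preimage of $y$. By the Disk Lemma, $V\subset D(a,\rho/2)$ for some
$\rho$ with $f^nD(a,\rho)\subset D_y$. By the choice of $r$ we have
$\rho<\eps$. Thus $\diam V\le\eps$.

Now let $U$ be a pullback of $D_y$ of level $n$. A geodesic segment from
$y$ to a point of $D_y$ splits into $1/t$ equal arcs, each of which lies
in the disk $D'_z$ about its midpoint $z$. So every lift of the segment
by $f^n$ has diameter at most $\eps/t$. Hence $U$ is covered by the
closed disks of radius $\eps/t$ about the preimages of $y$ in $U$. There
are at most $N$ of these and $U$ is connected, so
$\diam U\le 2N\eps/t=\eta$. This completes the induction.

Put $\delta=t\tau\ell$, so that $D(x,\delta)=D'_x$ for $x\in X$. Suppose
that some disks $D'_{x_k}$, $x_k\in X$, have pullbacks of levels
$n_k\to\infty$ with diameter at least $\eps_0>0$. By the Disk Lemma there
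are points $a_k$ with $f^{n_k}a_k=x_k$ and
$f^{n_k}D(a_k,\eps_0)\subset D_{x_k}$. We may assume that $a_k\to a$. The
disk $D(a,\eps_0/2)$ then has infinitely many images which lie in $Y$ and
have diameter less than $\diam J$. By (A1) and (A2), it lies in $F$ and
falls into a rotation domain.

For $X=J$ this is absurd, since then $a\in J$. So pullbacks shrink when
$X=J$. But this rules out rotation domains. Indeed, if $x$ were on the
boundary of such a domain $\Omega$, a closed disk in
$\Omega\cap D(x,\delta)$ would not shrink under the inverse iterates of
the rotation. Hence pullbacks shrink for every $X$, and the last assertion
follows from (A2).
\end{proof}

\section{Small scales on the Julia set.}\label{small}

Fix $\delta$ as in Proposition \ref{mane} for $X=J$. For $a\in J$ and
$0<s\le\delta$, let $U_n(a,s)$ be the component of $f^{-n}D(f^na,s)$
containing $a$, and let $\rho_n(a,s)$ be the distance from $a$ to its
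boundary. Then $\rho_0(a,s)=s$ and $\rho_n(a,s)\to0$. By Lemmas
\ref{disk} and \ref{degree}, for $0<\kappa\le1$,
\begin{equation}\label{round}
D(a,\kappa\rho_n(a,s)/2)\subset U_n(a,\kappa s),
\qquad
U_n(a,ts)\subset D(a,\rho_n(a,s)/2).
\end{equation}

In what follows, a \emph{conjugacy} from $f$ to $g$ is an orientation
preserving homeomorphism $\phi$ of the sphere with
$\phi\circ f=g\circ\phi$. It preserves the degree, and it takes the Julia
set, the critical points and the attracting cycles of $f$ to those of $g$.

\subsection{Quasi-conformality}

\begin{proposition}\label{qc}
If a conjugacy $\phi$ between semi-hyperbolic maps $f$ and $g$ is
quasi-conformal on $F_f$, then it is quasi-conformal on the sphere.
\end{proposition}

\begin{proof}
Use the same $\delta$ for both maps, and mark the objects belonging to $g$
by a prime. Let $L\ge1$ be a Lipschitz constant for $f$. By uniform
continuity choose $s\le\delta$, and then $\kappa\le1$, so that for all $z$,
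\[
\phi D(z,s)\subset D(\phi z,t\delta),\qquad
\phi D(z,ts/L)\supset D(\phi z,\kappa\delta).
\]
Given $a\in J_f$ and $0<r\le s/2$, take $n$ with
$\rho_{n+1}(a,s)<2r\le\rho_n(a,s)$. Since
$U_n(a,s/L)\subset U_{n+1}(a,s)$, we have $\rho_n(a,s/L)<2r$. By
\eqref{round},
\[
U_n(a,ts/L)\subset D(a,r)\subset D(a,2r)\subset U_n(a,s).
\]
Apply $\phi$, and use \eqref{round} for $g$. With $b=\phi a$ and
$R=\rho'_n(b,\delta)/2$ we get
\[
D(b,\kappa R)\subset U'_n(b,\kappa\delta)\subset\phi D(a,r)
\subset\phi D(a,2r)\subset U'_n(b,t\delta)\subset D(b,R).
\]
Any small circle about $a$ in a local coordinate lies in
$D(a,2r)\setminus D(a,r)$ for some small $r$. So the dilatation $H_\phi$
of (A3) is at most $1/\kappa$ on $J_f$. It is bounded on $F_f$ by
hypothesis, and (A3) applies.
\end{proof}

\subsection{Blow-ups}

\begin{proposition}\label{blowup}
Suppose that $0\in J$, and put $\rho_n=\rho_n(0,\delta)$. Then a
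subsequence of the maps $\Psi_n(w)=f^n(\rho_nw)$ converges locally
uniformly on $\C$ to a non-constant meromorphic function.
\end{proposition}

\begin{proof}
Choose $m$ so that the pullbacks of level $m$ of the disks $D(x,\delta)$,
$x\in J$, have diameter less than $t\delta$. Then
$U_{n+m}(0,\delta)\subset U_n(0,t\delta)$, so $\rho_{n+m}\le\rho_n/2$ by
\eqref{round}. Hence, for fixed $k$ and all $n\ge km$, the map
$w\mapsto f^{n-km}(\rho_nw)$ sends $\{|w|<2^k\}$ into a disk of radius
$\delta$. These maps form a normal family there, and so do their
compositions $\Psi_n$ with $f^{km}$. Thus $\{\Psi_n\}$ is normal on $\C$.

By \eqref{round} again, $U_n(0,t\delta)\subset\{|z|<\rho_n\}$. So the
image of the unit disk under $\Psi_n$ contains a disk of radius $t\delta$,
and no limit is constant.
\end{proof}

\subsection{Recognizing the Latt\`es examples}

\begin{proposition}\label{lattes}
Let $\phi$ be a conjugacy from $f$ to $g$ which is conformal on $F_f$.
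Let $\Lambda(w)=\lambda(w+\mu\bar w)$, where $\lambda\ne0$ and
$0<|\mu|<1$. Suppose that there are non-constant meromorphic functions
$\Psi$ and $\widetilde\Psi$ on $\C$ with
$\phi\circ\Psi=\widetilde\Psi\circ\Lambda$. Then $F_f$ is empty and $f$ is
a flexible Latt\`es map.
\end{proposition}

\begin{proof}
Off a discrete set, $\Theta=\phi\circ\Psi$ has the constant Beltrami
coefficient $\mu\neq0$. So $\Psi(\C)$ misses $F_f$. Since $\Psi(\C)$ is
dense by Liouville's theorem, $F_f$ is empty.

Let $h$ be a conformal germ with $\Psi\circ h=f^j\circ\Psi$, where $j=0$
or $1$. Then $\Theta\circ h=g^j\circ\Theta$, and comparing Beltrami
coefficients gives $\mu\,\overline{h'}/h'=\mu$. So $h'$ is real, and hence
constant. Thus
\begin{equation}\label{affine}
h(w)=\sigma w+c\ \text{ with $\sigma$ real},\qquad\text{and}\qquad
\Psi\circ h=f^j\circ\Psi\ \text{ on all of }\C.
\end{equation}

For $j=0$ the maps \eqref{affine} form a group $\Gamma$, which is
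transitive on every fiber of $\Psi$ without critical points. As $\Psi$ is
not constant, $\sigma=\pm1$ for all elements of $\Gamma$, and the
translations in $\Gamma$ form a discrete group $\mathcal L$ of index at
most two.

For $j=1$ a germ $h$ exists, because the non-empty open set
$\Psi(\C)\cap f\Psi(\C)$ contains a regular value of both $\Psi$ and
$f\circ\Psi$. Fix such an $h$. By \eqref{affine} the open set $\Psi(\C)$
is invariant under $f$, so by (A1) it is the whole sphere. By compactness,
$\Psi$ maps some bounded disk onto the sphere. The $\Gamma$-orbit of this
disk omits only countably many points of $\C$, so $\mathcal L$ has rank
two. Thus $\Psi$ induces a map from the torus $\C/\mathcal L$ to the
sphere. Its degree is at most two, hence equal to two.

Finally, for $\omega\in\mathcal L$ we have
$\Psi(h(w)+\sigma\omega)=f\Psi(w+\omega)=\Psi(h(w))$. So
$\sigma\mathcal L\subset\mathcal L$. Hence $\sigma$ is an integer, and $h$
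descends to an affine map of the torus which covers $f$.
\end{proof}

\section{The Fatou set.}\label{fatou}

Let $\phi$ be a conjugacy between semi-hyperbolic maps $f$ and $g$. An
\emph{equivariant homotopy} of $\phi$ is a continuous family of maps
$h_u:F_f\to F_g$, $0\le u\le1$, with $h_0=\phi$ and
$h_u\circ f=g\circ h_u$. The path $u\mapsto h_u(z)$ is the \emph{track} of
$z$. It is understood that a track starting outside $A_g$ does not run
into $A_g$. This is automatic when the $h_u$ are injective, since the
tracks of periodic points are constant. It also holds for homotopies
relative to the closed post-critical set (which contains the attracting
cycles), the kind used in \cite[\S9]{LM}.

\subsection{Gluing along the Julia set}

\begin{lemma}\label{glue}
Let $h_u$ be an equivariant homotopy of $\phi$, with $h_1$ injective and
orientation preserving. Then the map equal to $h_1$ on $F_f$ and to $\phi$
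on $J_f$ is a conjugacy from $f$ to $g$.
\end{lemma}

\begin{proof}
This map is injective, and a continuous injection of the sphere into
itself is a homeomorphism. So it is enough to show that the diameter of
the track of $z\in F_f$ tends to $0$ as $z$ approaches $J_f$.

Let $T$ be an open neighborhood of $A_f$ with closure in $F_f$, and let
$K=f^{-1}(\overline T)\setminus T$. By Proposition \ref{mane}, the orbit
of every $z\in F_f\setminus T$ enters $T$. One step before it first does
so, at time $n(z)$, it lies in $K$. Clearly $n(z)\to\infty$ as $z$
approaches $J_f$.

The tracks of the points of $K$ fill a compact set $X$ which misses $A_g$.
Let $\delta$ be given by Proposition \ref{mane} for $g$ and $X$. By
uniform continuity there is $M$ such that each of these tracks splits into
$M$ arcs lying in disks $D(x,\delta)$, $x\in X$. So the track of $z$ is
covered by $M$ pullbacks of such disks of level $n(z)$, and their
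diameters tend to $0$.
\end{proof}

\subsection{Smoothing}

\begin{lemma}\label{smooth}
There is an equivariant homotopy of $\phi$ with $h_1$ injective and
quasi-conformal.
\end{lemma}

\begin{proof}
Let $P$ be the union of $A_g$ and the forward orbits of the critical
values of $g$. Choose a point $\alpha$ in each attracting cycle of $f$,
and let $p$ be its period. We first construct, on a disk $T\ni\alpha$ with
$f^pT\subset T$, an isotopy of embeddings $h_u:T\to F_g$ with $h_0=\phi$
and $h_u\circ f^p=g^p\circ h_u$, such that $h_1$ is quasi-conformal and
\begin{equation}\label{tracks}
\text{every track is either constant or disjoint from $P$.}
\end{equation}

\smallskip\noindent\emph{Non-zero multiplier.}
In K\"onigs coordinates at $\alpha$ and $\phi\alpha$ we have
$\phi(\lambda z)=\lambda'\phi(z)$, where $\lambda,\lambda'$ are the
multipliers. So $\phi$ induces a homeomorphism of tori
$\C^*/\lambda^\Z\to\C^*/\lambda'^{\,\Z}$. The points of $P$ in the
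punctured coordinate disk project to a finite set $Q$. By (A4), isotope
this homeomorphism to a quasi-conformal one, without moving it on the
preimage of $Q$. Lift the isotopy to $\C^*$, starting from $\phi$, put
$h_u(0)=0$, and restrict to a small disk $T$ about $0$.

\smallskip\noindent\emph{Zero multiplier.}
In B\"ottcher coordinates, $\phi(z^m)=\phi(z)^m$ on the closure of a small
disk $T=\{|z|<e^{x_0}\}$. Write $\phi(e^w)=e^{\Phi(w)}$, so that
$\Phi(w+2\pi i)=\Phi(w)+2\pi i$. The continuous function
$\Phi(w+2\pi i/m^k)-\Phi(w)$ takes values in $2\pi i\,m^{-k}\Z$, so it is
constant. Summing $m^k$ copies shows that the constant is $2\pi i/m^k$.
By continuity,
\[
\Phi(x+iy)=\gamma(x)+iy\qquad(x\le x_0).
\]
Here $\re\gamma$ is strictly increasing, since $\phi$ is injective and
fixes $0$. Also $\gamma(mx)-m\gamma(x)$ is a constant in $2\pi i\Z$.

The set $T\cap\phi^{-1}P$ lies on finitely many forward orbits of
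$z\mapsto z^m$. So there is a finite set $Z_0\subset(mx_0,x_0]$,
containing $x_0$, such that $Z=\bigcup_{k\ge0}m^kZ_0$ contains $\log|z|$
for every $z\neq0$ in $T\cap\phi^{-1}P$. Let $\gamma_1$ agree with
$\gamma$ on $Z$ and be affine in between, and put
\[
\gamma_u=(1-u)\gamma+u\gamma_1,\qquad
h_u(e^{x+iy})=e^{\gamma_u(x)+iy},\qquad h_u(0)=0.
\]
Every $\gamma_u$ has the two properties of $\gamma$ just noted. So $h_u$
is an equivariant homeomorphism $T\to\phi T$. It agrees with $\phi$ on
$T\cap\phi^{-1}P$, which gives \eqref{tracks}. The function $\gamma_1$ has
finitely many slopes, all with positive real part, so $h_1$ is
quasi-conformal.

\smallskip\noindent\emph{Spreading around.}
Given $z\in F_f$, take $n$ such that $f^nz$ lies in one of the disks $T$.
The critical values of $g^n$ belong to $P$. So by \eqref{tracks}, the
track of $f^nz$ has a unique lift by $g^n$ starting at $\phi z$. Take this
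as the track of $z$. By uniqueness the definition does not depend on $n$,
the maps $h_u$ are equivariant, and \eqref{tracks} persists. The family is
continuous. Near a track disjoint from $P$ this follows from the covering
homotopy property, and near a constant track from the fact that small
disks have small pullbacks under the fixed map $g^n$.

Suppose that $h_1z=h_1z'$. Then $z$ and $z'$ lie in the same Fatou
component, so one $n$ and one $T$ serve for both. As $h_1$ is injective on
$T$, we get $f^nz=f^nz'$. The tracks of $z$ and $z'$ thus lift the same
path and end at the same point. So they coincide, and $z=z'$.

Finally, $g^n\circ h_1=h_1\circ f^n$ and isolated points are removable.
So $h_1$ is quasi-conformal on $F_f$, with the same bound on the
dilatation as on the finitely many disks $T$.
\end{proof}

\section{Rigidity.}\label{rigidity section}

\begin{theorem}[Lyubich and Minsky]\label{rigidity}
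Let $f$ and $g$ be rational maps of degree at least two, with no parabolic
periodic points and no recurrent critical points in their Julia sets. Let
$\phi$ be a topological conjugacy from $f$ to $g$.
\begin{enumerate}
\item There is a quasi-conformal conjugacy from $f$ to $g$ which agrees
with $\phi$ on $J_f$.
\item If $\phi$ is equivariantly homotopic on $F_f$ to a conformal map,
then either $f$ and $g$ are M\"obius conjugate, or both are flexible
Latt\`es maps.
\end{enumerate}
The hypothesis of {\rm(2)} is vacuous when $J_f$ is the whole sphere.
\end{theorem}

\subsection*{Remark}
As is implicit in \cite{LM}, the conjugacy preserves orientation. If it
does not, the theorem applies to $f$ and the complex conjugate of $g$.

\subsection*{Proof}
Lemmas \ref{smooth} and \ref{glue} give a conjugacy which agrees with
$\phi$ on $J_f$ and is quasi-conformal on $F_f$. By Proposition \ref{qc}
it is quasi-conformal on the sphere. This proves (1).

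For (2), Lemma \ref{glue} lets us assume that $\phi$ is conformal on
$F_f$. By Proposition \ref{qc} it is quasi-conformal. Suppose that it is
not M\"obius. By (A3), there is a point where it is differentiable with
derivative
\[
\Lambda(w)=\lambda(w+\mu\bar w),\qquad \lambda\ne0,\quad 0<|\mu|<1.
\]
This point lies in $J_f$. After conjugating $f$ and $g$ by rotations, we
may assume that the point and its image are both $0$. Pass to a
subsequence $\Psi_n\to\Psi$ as in Proposition \ref{blowup}. Since
$\phi^{-1}$ has derivative $\Lambda^{-1}$ at $0$,
\[
g^n(\rho_nw)=\phi\circ\Psi_n\bigl(\rho_n^{-1}\phi^{-1}(\rho_nw)\bigr)
\longrightarrow\phi\circ\Psi\circ\Lambda^{-1}(w)
\]
locally uniformly on $\C$. The maps on the left are rational, so
$\widetilde\Psi=\phi\circ\Psi\circ\Lambda^{-1}$ is meromorphic. By
Proposition \ref{lattes}, $F_f$ is empty and $f$ is a flexible Latt\`es
map. The same argument applied to $\phi^{-1}$ shows that $g$ is one too.
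\qed

\section{Appendix: Background material}\label{appendix}

\subsection{Dynamics}
We use the K\"onigs and B\"ottcher coordinates at attracting periodic
points, and the following facts about a rational map $f$ of degree at
least two. All of this is in Milnor's book \cite{Mi}.

\begin{itemize}
\item[(A1)] The Julia set $J$ is infinite. If an open set $W$ meets $J$,
then $f^nW\supset J$ for all large $n$.

\item[(A2)] (Fatou, Sullivan.) There are finitely many attracting cycles.
If there are no parabolic cycles, then every Fatou component either is
attracted to an attracting cycle or falls into a \emph{rotation domain}.
This is a periodic component on which the return map is conformally
conjugate to an irrational rotation of a disk or an annulus. In the second
case no limit of iterates on the component is constant, and no critical
point in it is recurrent.
\end{itemize}

The map $f$ is a \emph{flexible Latt\`es map} \cite{Mi2} if
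$f\circ\Psi=\Psi\circ h$, where $\Psi$ is a holomorphic map of degree two
from a torus $\C/\mathcal L$ to the sphere, and $h(w)=\sigma w+c$ with
$\sigma\in\Z$.

\subsection{Geometry}
For an orientation preserving embedding $h$ of an open subset of the
sphere, put
\[
H_h(z)=\limsup_{r\to0}
\frac{\max_{|w-z|=r}|h(w)-h(z)|}{\min_{|w-z|=r}|h(w)-h(z)|}
\]
in local coordinates. On a disconnected set, ``quasi-conformal'' includes
a common bound on the dilatation over all components.

\begin{itemize}
\item[(A3)] The map $h$ is quasi-conformal if and only if $H_h$ is
bounded. A quasi-conformal map is differentiable with positive Jacobian
almost everywhere, and it is conformal if $\bar\partial h=0$ almost
everywhere. Isolated points are removable for quasi-conformal maps. See
\cite{LV}.

\item[(A4)] An orientation preserving homeomorphism between compact
Riemann surfaces is isotopic, relative to any given finite set, to a
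quasi-conformal (indeed, piecewise linear or smooth) homeomorphism. See
\cite{Ep} and \cite[\S1.4]{FM}.
\end{itemize}

\end{document}
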